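\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A maximum principle for double branched coverings]{A maximum principle for non-left-orderable double branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ito's theorems that certain links assembled from algebraic tangles have double branched coverings with non-left-orderable fundamental group. We label the regions of both colours by group elements, and replace the original case analysis by a maximum principle and two cancellation identities. Two of Ito's families turn out to be one configuration, seen from the two colours.
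\end{abstract}
\maketitle

\section{Introduction}

A \emph{left ordering} of a group is a total ordering invariant under left multiplication, and a non-trivial group which has one is \emph{left-orderable}. Throughout, $L$ is a link in $S^3$ with a connected diagram $D$, and $G=\pi_1(\Sigma_2(L))$ is the fundamental group of its double branched covering.

Boyer, Gordon and Watson \cite{bgw} proved that $G$ is not left-orderable when $L$ is non-split and alternating, and Greene \cite{gr} reproved this by looking at the largest generator of a presentation. Ito \cite{ito} replaced crossings by algebraic tangles, each controlled by inequalities called its universal range, and obtained three families with non-left-orderable $G$. The first (Theorem \ref{thm:sign}) generalizes alternating links. The second (Theorem \ref{thm:main}, the main one) is modelled on the tetrahedron, and Ito deduces from it the case of positive knots of genus two. The third (Theorem \ref{thm:wheel}) is modelled on a wheel. Abchir and Sabak \cite{as} later applied his method to other links. Our theorem numbers agree with the arXiv version of \cite{ito}.

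The aim of this paper is a simpler proof of these theorems. The proof in \cite{ito} passes through an auxiliary group and a continued fraction computation, treats the tetrahedron in five cases according to the order of the generators, and needs a new argument for the wheel. Here there is no auxiliary group and no enumeration of orders, and the wheel needs no new computation. The argument also applies to arbitrary tangles and to larger graphs.

The idea is as follows. We regard the white regions as the nodes of an electrical network, as in \cite{gk}, but with potentials in $G$. By Greene's argument, the extreme potentials occur where edges of both signs meet. At such a node, a negative edge of conductance at least $-1$ is absorbed by an adjacent edge of conductance at least $1$. For the first half of Theorem \ref{thm:main} this finishes the proof. For the second half we do it at both ends of the negative edge and obtain an equation $g=PgP'$. The hypotheses hold in \emph{every} left ordering, so we may use them in one ordering for $P'$ and in its conjugate by $g$ for $P$, and this forces $P=P'=1$. Exchanging the colours gives Theorem \ref{thm:wheel}.

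Tangle elements and universal ranges are due to Ito, and cancellations between adjacent edges occur in his case analysis. Labellings of all regions are in the spirit of Dehn's presentation and of core groups; see \cite{stw}. What we add is the use of the conjugate ordering and of duality.

Two degenerate situations need care. The definition of a range in \cite{ito} does not cover a tangle whose two white neighbours give the same generator, and Theorem \ref{thm:sign} needs a strict inequality which is used there but not stated. We make both points explicit, and show by examples that they cannot be ignored.

Section 2 recalls the presentation of $G$, and Section 3 turns a diagram into a labelled graph. The theorems are proved in Section 4. Section 5 discusses the degenerate situations and is not used in the proofs.

\section{The fundamental group and labellings of regions}

\subsection{Tangles and labellings}

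A \emph{tangle} is a connected diagram in a disc with four end points. We colour its regions in checkerboard fashion so that the north and south regions $\mathsf N,\mathsf S$ are white and the east and west regions $\mathsf E,\mathsf W$ are black. The two one-crossing tangles are $[1]$ and $[-1]$. The sum $A+A'$ places $A'$ to the east of $A$, and the product $A*A'$ places it to the south. The rational tangle $Q(r)$, $r\in\Q\setminus\{0\}$, is built from a crossing by the operations $+[\pm1]$ and $*[\pm1]$, which change the fraction $r$ to $r\pm1$ and $(r^{-1}\pm1)^{-1}$ respectively.

Let $\lambda$ assign an element of a group $K$ to each region of a coloured link or tangle diagram. For a tangle $A$ in the diagram put
\[ X_A=\lambda(\mathsf N)^{-1}\lambda(\mathsf S),\qquad W_A=\lambda(\mathsf E)^{-1}\lambda(\mathsf W). \]
We call $\lambda$ a \emph{$K$-labelling} if $W=X^{\pm1}$ at each crossing $[\pm1]$. It is \emph{constant} if it is constant on each colour. Multiplying all labels of one colour on the left by a fixed element changes no $X_A$ or $W_A$.

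\begin{lem}\label{lem:rat}
Let $p,q$ be coprime. The pairs $(X,W)$ given by $K$-labellings of $Q(q/p)$ are exactly the pairs $(h^p,h^q)$ with $h\in K$, and only constant labellings give $h=1$.
\end{lem}

\begin{proof}
This is clear for a crossing. Each of the operations $+[\pm1]$ and $*[\pm1]$ creates one region, whose label is determined by the new crossing. They change $(X,W)$ to $(X,X^{\pm1}W)$ and $(XW^{\pm1},W)$ respectively, so the lemma follows by induction.
\end{proof}

\subsection{The presentation}

We use the following form of Brunner's presentation \cite{br}; see \cite[Proposition 1.1]{gr} and \cite[\S3.1]{gr2}.

\begin{thm}\label{thm:pres}
The group $G$ has a presentation with a generator $x_v$ for each white region $v$ of $D$, the relation $x_o=1$ for one chosen white region $o$, and for each white region $v$ the relation
\[ (x_{u_1}^{-1}x_v)^{\epsilon_1}\cdots(x_{u_n}^{-1}x_v)^{\epsilon_n}=1. \]
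Here $[\epsilon_1],\dots,[\epsilon_n]$ are the crossings around $v$ in counterclockwise order, and $u_i$ is the white region opposite $v$ at the $i$-th one.
\end{thm}

The relation at $v$ says that the increments prescribed between successive black regions multiply to $1$ around $v$. Since the sphere is simply connected, the $x_v$ extend to a $G$-labelling of $D$, which we call \emph{canonical}. Its $W_A$ is Ito's tangle element, and its $X_A$ is his $R_l^{-1}R_r$. Conversely, the white labels of any $K$-labelling of $D$ with $\lambda(o)=1$ satisfy the relations, so they define a homomorphism $G\to K$.

\section{Labelled graphs}

In Sections 3 and 4 we assume that $G$ is left-orderable, and look for a contradiction. In particular $G$ is non-trivial and torsion-free. We often use three facts: the reverse of a left ordering is a left ordering; $x\le y$ if and only if $x^{-1}y\ge1$; and a product of elements $\ge1$ is $\ge1$, with equality only if every factor is $1$.

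\subsection{The graph of a decomposition}

A \emph{labelled graph} is a connected graph in the sphere whose vertices and faces carry elements of $G$. Write $x_v$ for the label of a vertex $v$. For an edge oriented from $u$ to $v$, with face labels $y$ on its left and $y'$ on its right, put
\[ X_{uv}=x_u^{-1}x_v,\qquad W_{uv}=y^{-1}y'. \]
Reversing the edge inverts both elements. If $u_1v,\dots,u_nv$ are the edges at $v$ in counterclockwise order, then telescoping gives the \emph{cycle relation}
\[ W_{u_1v}\cdots W_{u_nv}=1. \]
The dual graph, with the same labels, is again a labelled graph. The dual edge oriented from left to right carries
\begin{equation}\label{eq:dual}
(X^*,W^*)=(W,X^{-1}).
\end{equation}

Fix a \emph{tangle-strand decomposition} of $D$, that is, disjoint discs which contain all the crossings and meet $D$ in tangles $A_1,A_2,\dots$. Let $\Lambda$ be the graph with a vertex for each white region outside the discs, and with an edge through each $A_i$ from north to south. Its dual is Ito's coarse decomposition graph. The canonical labelling makes $\Lambda$ a labelled graph, in which the edge through $A_i$ carries $(X_{A_i},W_{A_i})$.

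\subsection{Universal ranges}

Let $X\ne1$ and $W$ lie in a left-orderable group. We write $W\in[[m,M]]_X$ if $X$ and $W$ commute and $X^m\le W\le X^M$ in every left ordering with $X>1$. Here $X^{k/l}\le W$ means $X^k\le W^l$ for $l>0$, and likewise for the upper bound. An infinite bound imposes no condition.

\begin{defn}\label{def:range}
A tangle $A$ in $D$ has \emph{range} $[[m,M]]$ if at least one of the following holds.
\begin{enumerate}
\item[(a)] The canonical labelling has $X_A\ne1$ and $W_A\in[[m,M]]_{X_A}$.
\item[(b)] Every non-constant labelling of $A$ by a left-orderable group has $X_A\ne1$ and $W_A\in[[m,M]]_{X_A}$.
\end{enumerate}
\end{defn}

Condition (a) contains the definition in \cite{ito}, which is made for $X_A>1$ and for $X_A<1$. Condition (b) can be checked on the tangle alone, and allows $X_A$ to vanish in $G$. By Lemma \ref{lem:rat}, $Q(r)$ has range $[[r,r]]$ in sense (b).

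If $A$ has a range and $X_A=1$ in $G$, then the canonical labelling is constant on $A$. Since the white labels generate $G\ne1$, we conclude:
\begin{equation}\label{eq:nonconst}
\text{if every $A_i$ has a range, the vertex labels of $\Lambda$ are not all equal.}
\end{equation}

\subsection{Types of edges}

We retain only the following information from a range. Consider an edge whose $X$ and $W$ commute. It is \emph{positive} if $X$ and $W$ have the same sign ($>1$, $=1$ or $<1$) in every left ordering, and \emph{negative} if $X$ and $W^{-1}$ do. Its \emph{excess} is
\[ k=X^{-1}W \ \text{ if it is positive},\qquad k=XW \ \text{ if it is negative}. \]
Suppose that $k\ge1$ in every left ordering with $X\ge1$. Then we call the edge \emph{heavy} if it is positive, and \emph{light} if it is negative. Reversing orderings shows that these four types do not depend on the orientation of the edge.

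\begin{lem}\label{lem:type}
An edge of $\Lambda$ with range $[[m,M]]$ is positive if $m>0$, heavy if $m\ge1$, negative if $M<0$, and light if $-1\le m\le M<0$. Duality exchanges positive with negative, and heavy with light.
\end{lem}

\begin{proof}
If $X=1$ then $W=1$, and the edge has every type. Otherwise the first statement holds because $\langle X,W\rangle$ is abelian, so that inequalities in it can be multiplied and their roots extracted. The second follows from \eqref{eq:dual}: a positive edge has $X^*$ of the same sign as $X$ and $k^*=k$, and a negative edge has $X^*$ of the opposite sign and $k^*=k^{-1}$.
\end{proof}

\section{Non-left-orderability}

\subsection{Diagrams of one sign}

Call a vertex of a labelled graph \emph{pure} if its edges are all positive or all negative. The next lemma is Greene's argument \cite{gr}.

\begin{lem}[Maximum principle]\label{lem:max}
Fix a left ordering. If a pure vertex has the largest or the smallest vertex label, then so do its neighbours. Hence both extremes are attained on any non-empty set $S$ of vertices which contains all the impure ones.
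\end{lem}

\begin{proof}
Let $v$ be such a vertex. The factors of the cycle relation at $v$ are all $\ge1$ or all $\le1$. So they are trivial, and $X_{uv}=1$ for each neighbour $u$. For the second statement, follow a path from an extreme vertex until it first meets $S$.
\end{proof}

\begin{thm}\label{thm:sign}
Suppose that all the $A_i$ have range $[[0,\infty]]$, or all have range $[[-\infty,0]]$, and that the bound $0$ is strict: $W_{A_i}\ne1$ whenever $X_{A_i}\ne1$. Then $G$ is not left-orderable.
\end{thm}

\begin{proof}
Every vertex is pure. Taking $S$ to be one vertex, we see that all vertex labels are equal, against \eqref{eq:nonconst}.
\end{proof}

\subsection{Two configurations of mixed sign}

The two configurations are shown in Figure \ref{fig}. Each may lie in a labelled graph of any size.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\node (z) at (0,-0.2) {$z$};
\node (p) at (-1.2,-1) {$v_1$};
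\node (q) at (1.2,-1) {$v_2$};
\node (r) at (0,1.1) {$v_3$};
\draw[very thick] (p)--(q)--(r)--(p);
\draw[dashed] (z)--(p) (z)--(q) (z)--(r);
\node (a) at (4.5,1.1) {$a$};
\node (b) at (3.4,0.05) {$b$};
\node (c) at (4.5,-1) {$c$};
\node (d) at (5.6,0.05) {$d$};
\draw[very thick] (a)--(b)--(c)--(d)--(a);
\draw[dashed] (a)--(c);
\end{tikzpicture}
\caption{Solid edges are heavy and dashed edges are light. The small triangles are faces.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:star}
Let $z$ be a trivalent vertex, joined by light edges to distinct vertices $v_1,v_2,v_3$. Suppose that the three faces at $z$ are triangles whose third sides are heavy, and that all other edges are positive. Then all vertex labels are equal.
\end{prop}

\begin{proof}
Fix a left ordering, and number the $v_i$ so that $x_{v_1}\le x_{v_2}\le x_{v_3}$. By Lemma \ref{lem:max}, $x_{v_1}$ and $x_{v_3}$ are the extreme labels. Reversing the ordering and the numbering if necessary, we may assume $x_z\ge x_{v_2}$.

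Put $v=v_3$. The cycle relation at $v$ is $W_{uv}W_{zv}W_{u'v}U=1$, where $\{u,u'\}=\{v_1,v_2\}$ and $U\ge1$ comes from the remaining edges. Since $W_{uv}=k_{uv}x_u^{-1}x_v$ and $W_{zv}=x_v^{-1}x_zk_{zv}$, it reads
\[ k_{uv}\cdot(x_u^{-1}x_z)\cdot k_{zv}\cdot W_{u'v}\cdot U=1. \]
All five factors are $\ge1$, hence trivial. From $W_{u'v}=1$ we get $x_{u'}=x_v$, so $x_{v_2}=x_z=x_v$. Then $x_u=x_z=x_v$ as well, and the two extremes coincide.
\end{proof}

\begin{prop}\label{prop:quad}
Let $ac$ be a light edge between two triangular faces, which together form a quadrilateral with distinct vertices $a,b,c,d$ in counterclockwise order. Suppose that the four sides are heavy, that all other edges are positive, and that the vertex labels are not all equal. Then $X_{ac}\ne1$, these five edges have trivial excess, $X_{ad}=X_{bc}$, and every other edge at $a$ or $c$ has $X=1$.
\end{prop}

\begin{proof}
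By Lemma \ref{lem:max}, the extreme labels in any left ordering are $x_a$ and $x_c$. In particular $X_{ac}\ne1$. The cycle relation at $c$, and the inverse of that at $a$, are
\[ W_{ac}W_{bc}\,U\,W_{dc}=1,\qquad W_{ab}\,U'\,W_{ad}W_{ac}=1, \]
where $U$ is a product over the other edges into $c$, and $U'$ over the other edges out of $a$. Write each of the five $W$'s in terms of its excess, which commutes with the corresponding $X$. Use $X_{ac}=X_{ad}X_{dc}$ to cancel $X_{dc}$ from the first relation, and $X_{ac}=X_{ab}X_{bc}$ to cancel $X_{ab}$ from the second. This gives
\begin{equation}\label{eq:two}
X_{ad}=k_{ac}k_{bc}\,X_{bc}\,Uk_{dc},\qquad X_{bc}=k_{ab}U'k_{ad}\,X_{ad}\,k_{ac}.
\end{equation}
Hence $g=X_{ad}$ satisfies
\[ g=PgP',\qquad\text{where}\quad P=k_{ac}k_{bc}k_{ab}U'k_{ad},\quad P'=k_{ac}Uk_{dc}. \]

In \emph{any} left ordering with $X_{ac}>1$, the label $x_a$ is smallest and $x_c$ is largest. So the five excesses and all factors of $U$ and $U'$ are $\ge1$. Fix one such ordering $<$, and let $<'$ be the conjugate ordering, in which $h>'1$ means $g^{-1}hg>1$. The non-trivial element $g^{-1}X_{ac}g=X_{dc}X_{ad}$ is $>1$, so $<'$ is also such an ordering. Thus $P'\ge1$ and $g^{-1}Pg\ge1$. Their product $(g^{-1}Pg)P'$ is $1$, so $P=P'=1$. Therefore the five excesses and all factors of $U$ and $U'$ are trivial, and \eqref{eq:two} gives $X_{ad}=X_{bc}$.
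\end{proof}

\subsection{The tetrahedron and the wheel}

From now on $[[m_i,M_i]]$ is a range of $A_i$.

\begin{thm}\label{thm:main}
Let $\Lambda$ be the complete graph on $a,b,c,d$, with $A_1,\dots,A_6$ on the edges $da$, $db$, $dc$, $ab$, $bc$, $ac$ respectively. Suppose that one of the following holds.
\begin{enumerate}
\item $m_1,m_2,m_4\ge1$, and $-1\le m_i\le M_i<0$ for $i=3,5,6$.
\item $m_1,\dots,m_5\ge1$, and $A_6=Q(r)$ with $-1\le r<0$.
\end{enumerate}
Then $G$ is not left-orderable.
\end{thm}

\begin{proof}
Under (1), Proposition \ref{prop:star} with $z=c$ contradicts \eqref{eq:nonconst}.

Under (2), Proposition \ref{prop:quad} applies, after exchanging the names $b$ and $d$ if necessary. It gives $W_{ac}=X_{ac}^{-1}\ne1$, so $r=-1$ by Lemma \ref{lem:rat}. The cycle relation $W_{ab}W_{db}W_{cb}=1$ at $b$ gives
\[ W_{db}=X_{ab}^{-1}X_{bc}=X_{ab}^{-1}X_{ad}=X_{db}^{-1}. \]
As the edge $db$ is positive, $X_{db}=1$. This is a contradiction if $A_2$ has its range in sense (a), the sense of \cite{ito}.

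It remains to exclude the boundary case in which $r=-1$, $X_{db}=1$, and $A_2$ has its range in sense (b). We do so by exhibiting a labelling of $D$ with $X_{db}\ne1$, which is impossible since it defines a homomorphism from $G$. In this case the edges $ab,ad,bc,dc$ all carry $(t,t)$ for one $t\in G$, and $t\neq1$ since $t^2=X_{ac}$.

A tangle with $n$ crossings has $n+3$ regions, so its $\Z$-labellings form a group of rank at least $3$, and one of them is non-constant. By (b), $A_2$ thus has a $\Z$-labelling with $(X,W)=(p,q)$ and $0<p\le q$. Reducing modulo $p+q$ gives a labelling by a finite cyclic group $C$ with $(X,W)=(\beta,\beta^{-1})$ and $\beta\ne1$. Both $t$ and $t\beta$ have infinite order in $G\times C$, so $G\times C$ embeds in an HNN extension $K$ in which they are conjugate \cite{hnn}. Prescribe the pairs $(X,W)$ as follows:
\[ ab,\,dc:\ (t,t),\qquad ad,\,bc:\ (t\beta,t\beta),\qquad bd:\ (\beta,\beta^{-1}),\qquad ac:\ (t^2\beta,t^{-2}\beta^{-1}). \]
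Each pair comes from a $K$-labelling of its tangle: use the canonical labelling or a conjugate of it on the four sides, and Lemma \ref{lem:rat} on $ac$. The $X$'s come from the vertex labels $(x_a,x_b,x_c,x_d)=(t^{-1},1,t\beta,\beta)$. The $W$'s commute and satisfy the four cycle relations, so they come from face labels. After left translations the six labellings therefore fit together into a labelling of $D$, and it has $X_{bd}=\beta\ne1$.
\end{proof}

\begin{thm}\label{thm:wheel}
Let $\Lambda$ be the wheel with hub $H$ and rim $R_0,\dots,R_4$. Let the rim edges $R_0R_1,R_1R_2,\dots,R_4R_0$ carry $A_1,A_4,A_5,A_6,A_3$, and let the spokes $HR_0,\dots,HR_4$ carry $A_2,A_{10},A_7,A_8,A_9$. Suppose that
\begin{enumerate}
\item $A_1=Q(r)$ with $r\ge1$, and $A_4=A_{10}=Q(-1)$;
\item $m_2,m_3\ge-1$;
\item $M_i<0$ for $i=2,3,5,6,7,8,9$.
\end{enumerate}
Then $G$ is not left-orderable.
\end{thm}

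\begin{proof}
Pass to the dual graph. By Lemma \ref{lem:type}, $A_1$ becomes light, $A_2,A_3,A_4,A_{10}$ become heavy, and the other edges become positive. The trivalent vertices $R_0$ and $R_1$ become triangular faces on the two sides of $A_1$. Some edge has $X\ne1$ by \eqref{eq:nonconst}, hence $X^*=W\ne1$. So Proposition \ref{prop:quad} applies.

Let $F$ be the face of $\Lambda$ bounded by the rim, and $F_i$ the triangle $HR_iR_{i+1}$. The ends of the dual of $A_1$ are $F$ and $F_0$, so their labels are the two distinct extremes. The dual of $A_5$ is another edge at $F$, so its other end $F_2$ has the label of $F$. Since $F_2$ and $F_1$ are pure, Lemma \ref{lem:max} carries this label along the path $F_2,F_1,F_0$. This is a contradiction.
\end{proof}

\section{Remarks on the hypotheses}

The examples below use the pretzel knot $P(-2,3,7)$, the closure of the tangle $T=Q(-\frac12)+Q(\frac13)+Q(\frac17)$. Its double branched covering is the Brieskorn sphere $\Sigma(2,3,7)$, whose group is left-orderable \cite{brw}.

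\begin{rem}
One might extend Ito's definition by letting the pair $X=W=1$ lie in every range, as in the restatement in \cite{as}. Lemma \ref{lem:type} and both propositions hold unchanged under this reading, but Theorem \ref{thm:main} is then false. Take
\[ A_1=T+[1],\qquad A_2=Q(-2),\qquad A_3=A_4=A_5=[1],\qquad A_6=[-1]. \]
With $a,b,c,d$ counterclockwise, the cycle relations at $c$, $b$, $a$ reduce in turn to $X_{ad}=X_{bc}$, $X_{db}=1$ and $W_{ad}=X_{ad}$, and the fourth is redundant. The last of these says $W_T=1$, so $G$ is the left-orderable group above. Yet $A_1,\dots,A_5$ would all have range $[[1,1]]$.

Definition \ref{def:range} excludes this by asking in (b) that only constant labellings have $X=1$. That property holds for rational tangles and passes to sums $A+A'$. It passes to a product $A*A'$ when the range of $A$ is disjoint from the negative of the range of $A'$, because $X=1$ then means $X_{A'}=X_A^{-1}$, while $W_{A'}=W_A$.
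\end{rem}

\begin{rem}
Strictness cannot simply be dropped from Theorem \ref{thm:sign}. The closure of $T$, decomposed with $T$ as its only tangle, has $W_T=1\ne X_T$, so $T$ has range $[[0,0]]$ in sense (a).

It can be dropped if $\det L\ne0$ and all ranges hold in sense (b). Indeed, suppose that $G$ is left-orderable, and that a tangle $A$ has $W_A=1\ne X_A$ in $G$. Take a non-constant $\Z$-labelling of $A$, with $(X,W)=(p,q)$ and $p\ne0$. Together with the canonical labelling it gives a labelling by $G\times\Z$. Order this group lexicographically, $G$ first, using each of the two orderings of $\Z$. Then (b) forces $q=0$.

Now let $S$ be the set of vertices of $\Lambda$ with the largest label, a proper subset by \eqref{eq:nonconst}. The cycle relations show that each edge leaving $S$ has $W=1\ne X$. By the previous paragraph, the indicator function of $S$, with all face labels $0$, extends to a $\Q$-labelling of $D$. This gives a non-zero homomorphism $G\to\Q$, so $\det L=0$.
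\end{rem}

\end{document}
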